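\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The Number of Prime Implicants of Small Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how many prime implicants a formula of bounded width can have. For every fixed $k\geq4$, the maximum over $k$-DNFs on $n$ variables is $3^{n-\Theta(\sqrt n)}$. This is also the maximum number of prime implicates of a $k$-CNF. For $k=3$ the same holds up to a factor $\sqrt{\log n}$ in the second-order term. For DNFs with $cn$ terms we find a threshold at $c=2$: the maximum is $3^{n-\Omega(n)}$ below it and $3^{n-\widetilde\Theta(\sqrt n)}$ above it. The same construction shows that the maximum number of prime implicants of a $k$-CNF is $3^{n-\Theta(n/k)}$, which removes a logarithm from a bound of Talebanfard.
\end{abstract}

\section{Introduction}

A prime implicant of a Boolean function is a maximal subcube on which the function equals $1$. Listing the prime implicants of a DNF is the classical first step of logic minimization, and it is what must be done to free a two-level circuit of static hazards \cite{eich}. The dual task, listing the prime implicates of a CNF, is a standard form of knowledge compilation \cite{dm}. How long can the list be?

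There are $3^n$ subcubes, and an unrestricted function can have $\Omega(3^n/n)$ prime implicants \cite{cm,df}. The known example, however, needs exponentially many terms, each of linear width. Formulas met in practice have short terms or few terms, and one might expect either restriction to save an exponential factor. We show that a bound on the width of a DNF saves only a factor $2^{\Theta(\sqrt n)}$, and that a bound on the number of terms saves an exponential factor only below $2n$ terms.

The table gives the maximum number of prime implicants in each class of $n$-variable formulas. The parameters $k$ and $c$ are fixed, except in the last row.

\begin{center}
\begin{tabular}{l@{\hspace{0.5cm}}l@{\hspace{0.5cm}}l@{\hspace{0.5cm}}l}
\textbf{Formulas} & \textbf{Lower Bound} & \textbf{Upper Bound} & \textbf{Theorems}\\
$k$-DNF, $k\geq4$ & $3^{n-O(\sqrt n)}$ & $3^{n-\Omega(\sqrt n)}$ & \ref{widthupper}, \ref{main}\\
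$3$-DNF & $3^{n-O(\sqrt{n\log n})}$ & $3^{n-\Omega(\sqrt n)}$ & \ref{simple}, \ref{widthupper}\\
$cn$-term DNF, $c>2$ & $3^{n-O(\sqrt{n\log n})}$ & $3^{n-\Omega(\sqrt n)}$ & \ref{simple}, \ref{above}\\
$cn$-term DNF, $c<2$ & --- & $3^{n-\Omega(n)}$ & \ref{below}\\
$k$-CNF, $2\leq k\leq n/\log^2n$ & $3^{n-O(n/k)}$ & $3^{n-\Omega(n/k)}$ & \ref{cnf}
\end{tabular}
\end{center}

A $2$-DNF has only $O(n^2)$ prime implicants, so the jump at width $3$ is from polynomial to nearly $3^n$.

Two gaps remain. In the second and third rows our bounds differ by a factor $\sqrt{\log n}$ in the second-order term. Also, we do not narrow the old gap between $3^n/n$ and $3^n/\sqrt n$ for unrestricted functions.

\section{Preliminaries}

A \emph{partial assignment} is a string $\rho\in\{0,1,*\}^n$. Variable $i$ is \emph{fixed} if $\rho_i\neq*$, and a literal is true or false under $\rho$ only if its variable is fixed. A \emph{completion} of $\rho$ replaces each $*$ by a bit. We call $\rho$ an \emph{implicant} of $f$ if $f=1$ on all its completions. It is \emph{prime} if changing any fixed variable to $*$ destroys this property.

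No clause or term contains a variable twice, and its \emph{width} is its number of literals. Thus $\rho$ is an implicant of a CNF exactly when every clause has a true literal. It is prime exactly when, in addition, each fixed variable supplies the only true literal of some clause.

The negation of a DNF is a CNF $\varphi$ of the same width and size, and we will work with $\varphi$. A \emph{solution} is a satisfying assignment of $\varphi$. A \emph{nogood} is a partial assignment none of whose completions is a solution. The prime implicants of the DNF are the \emph{minimal nogoods} of $\varphi$, and their negations are the prime implicates of $\varphi$.

The statement that a circuit with $s$ binary gates accepts can be written as a $3$-CNF with $O(s)$ clauses and $s$ auxiliary variables. Logarithms are to base $2$. We use the inequalities of Harris, Shearer, Hoeffding and Pinsker in their standard forms.

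\section{Previous Work}

Dunham and Fridshal \cite{df} introduced the function that accepts the inputs of weight between $n/3$ and $2n/3$. It has $\Theta(3^n/n)$ prime implicants. Chandra and Markowsky \cite{cm} proved the general upper bound $O(3^n/\sqrt n)$, and also studied the count as a function of the number of terms. An $m$-term DNF has at most $2^m-1$ prime implicants. This is attained when enough variables are available \cite{ms}, and Sloan, Sz\"or\'enyi and Tur\'an \cite{sst} characterized the extremal formulas. We know of no earlier lower bound of the form $3^{n-o(n)}$ for DNFs of bounded width or linear size.

Talebanfard \cite{tal} considered the prime implicants of $k$-CNFs. He found the asymptotic maximum $3^{n/3}$ for $k=2$. For general $k$ he obtained $3^{(1-O(\log k/k))n}$ from disjoint copies of the Dunham--Fridshal function. A similar logarithm appears in the textbook depth-three circuits for Majority. Lecomte and Ramakrishnan \cite{lr} recently removed that one; we do not use their construction.

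We need one result from cryptography.

\begin{lemma}[Ishai, Kushilevitz, Ostrovsky and Sahai \cite{ikos}]\label{hash}
For every $L$ there is a pairwise independent family of functions $\{0,1\}^L\to\{0,1\}^L$, each computed by a circuit of size $O(L)$.
\end{lemma}

We also need a three-valued form of the coding lemma of Paturi, Pudl\'ak and Zane \cite{ppz}, whose proof carries over directly. Given an implicant $\rho$ of a CNF, let $s_w(\rho)$ count the variables that supply the only true literal of some clause of width at most $w$.

\begin{lemma}\label{coding}
For a CNF on $n$ variables and $w\geq1$, we have $\sum_\rho3^{s_w(\rho)/w}\leq3^n$, where the sum is over implicants. Consequently a $w$-CNF has at most $2\cdot3^{n-n/(20w)}$ prime implicants.
\end{lemma}

\begin{proof}
Assign the variables in random order. If the current variable is the last unassigned one in a clause with no true literal, set it to satisfy the first such clause. Otherwise choose its value uniformly from $\{0,1,*\}$.

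While the values chosen agree with an implicant $\rho$, so does every forced value. Hence, given the order, $\rho$ is produced with probability $3^{-n+F}$, where $F$ is the number of forced steps on the way to $\rho$. A variable counted by $s_w(\rho)$ is forced whenever it comes last in its clause, so $\mathbb E F\geq s_w(\rho)/w$. Convexity gives the first claim.

For a prime implicant of a $w$-CNF, $s_w(\rho)$ is the number of fixed variables. So at most $3^{n-n/(2w)}$ prime implicants fix $n/2$ or more variables. By Hoeffding's inequality, at most $3^ne^{-n/18}\leq3^{n-n/20}$ partial assignments fix fewer. \qed
\end{proof}

\section{Bounded Width}

Lemma \ref{coding} shows that narrow CNFs have few prime implicants. A narrow DNF escapes this bound because variables left at $*$ can act as workspace. A small workspace suffices, since it can be shared by many blocks of variables.

\begin{theorem}\label{simple}
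There is a $3$-DNF on $n$ variables with at most $2n+O(\sqrt{n\log n})$ terms and $3^{n-O(\sqrt{n\log n})}$ prime implicants.
\end{theorem}

\begin{proof}
Take $r$ blocks of variables $x_{j,1},\ldots,x_{j,b}$, with $b$ divisible by $3$. Add selectors $s_1,\ldots,s_r$ and a register $y_1,\ldots,y_b$. Let $\varphi$ contain the $2rb$ clauses expressing $s_j\to(x_{j,i}=y_i)$. Add the clauses of a circuit of size $O(b+r)$ which checks that some selector is $1$ and that the weight of $y$ lies outside $[b/3,2b/3]$. Then $x$ extends to a solution if and only if some block has weight outside this interval.

Leave all auxiliary variables at $*$, and give each block exactly $b/3$ zeros, $b/3$ ones and $b/3$ stars. The result is a minimal nogood, and there are $(\Omega(3^b/b))^r$ such choices. Take $b=\Theta(\sqrt{n\log n})$ and $r$ as large as $n$ variables allow. \qed
\end{proof}

The converse says that a narrow DNF can do no more than simulate a CNF of width $O(\sqrt n)$, apart from a small set of exceptions. Its proof uses the familiar alternative between many disjoint clauses and a small hitting set (see for example \cite{trevisan}).

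\begin{theorem}\label{widthupper}
For fixed $k$, a $k$-DNF on $n$ variables has at most $3^{n-\Omega(\sqrt n)}$ prime implicants.
\end{theorem}

\begin{proof}
Let $\varphi$ be a $k$-CNF. Put $\Delta=\lceil\sqrt n\rceil$, $a_0=0$, and
\[t_j=2\cdot3^k(a_j+\Delta),\qquad a_{j+1}=a_j+kt_j.\]
Then $a_k=O(\sqrt n)$. We build a tree whose nodes at depth $j$ are assignments $y$ to at most $a_j$ variables such that $\varphi|_y$ has width at most $k-j$.

If $\varphi|_y$ has an empty clause, then $y$ is a rejecting leaf. If it has no clauses, then $y$ is an accepting leaf. Otherwise choose a maximal family of variable-disjoint clauses of $\varphi|_y$. If the family has at least $t_j$ members, then $y$ is a \emph{crowded} leaf. If not, branch on all its variables. These meet every clause, so the width drops. There are at most $2^{a_j}$ nodes at depth $j$, and every node at depth $k$ accepts or rejects.

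Call $\rho$ \emph{exceptional} if, at some crowded leaf, it falsifies at most one clause of the chosen family. A uniform $\rho$ falsifies these clauses independently, each with probability at least $3^{-k}$. Splitting the family in half, we find that a leaf at depth $j$ makes $\rho$ exceptional with probability at most $2e^{-a_j-\Delta}$. So at most $2ke^{-\Delta}3^n$ partial assignments are exceptional.

Let $\psi$ be the $a_k$-CNF saying that its input extends no accepting leaf. Let $\rho$ be a minimal nogood that is not exceptional. It is an implicant of $\psi$, because every extension of an accepting leaf is a solution. If we change one fixed variable of $\rho$ to $*$, some completion $z$ is a solution. This $z$ does not reach a rejecting leaf. Nor does it reach a crowded leaf, since at such a leaf it would still falsify one of two disjoint clauses. So $z$ extends an accepting leaf, and $\psi(z)=0$.

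Thus $\rho$ is a prime implicant of $\psi$. By Lemma \ref{coding} there are at most $2\cdot3^{n-n/(20a_k)}$ of these. \qed
\end{proof}

\section{Few Terms}

We now drop the bound on the width and let $\varphi$ have $m\leq cn$ clauses. Suppose that its set $P$ of minimal nogoods satisfies $|P|\geq3^n2^{-\Delta}$, where $\Delta\geq1$ is an integer. We first set aside a small core of variables, outside which a random member of $P$ looks locally uniform.

Given a set $K$ of variables and an integer $w_0$, call a clause \emph{narrow} if at most $w_0$ of its variables lie outside $K$, and \emph{wide} otherwise. If a clause contains a variable $i\notin K$, its \emph{remainder at $i$} consists of its literals on variables outside $K\cup\{i\}$. Let $N(i)$ consist of $i$ and the variables in the remainders at $i$ of narrow clauses.

The first step of the next lemma is the density restoration of \cite{glmwz}.

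\begin{lemma}\label{core}
For any $w_0,D\geq1$ there are sets $S\subseteq K$, with $|K|\leq4\Delta+w_0m/D$, and a pattern $\tau\in\{0,1,*\}^S$ with the following properties. Let $P'=\{\rho\in P:\rho_S=\tau\}$, let $\mu$ be uniform on $P'$, and let $\nu$ be uniform on $\{0,1,*\}^n$.
\begin{enumerate}
\item[(i)] $|P'|\geq3^{n-|S|}2^{-\Delta}$.
\item[(ii)] Given $w$ literals on distinct variables outside $K$, the $\mu$-probability that none is true is at most $(4/5)^w$.
\item[(iii)] If $E_i$ is an event depending only on $\rho_{N(i)}$, for each $i\notin K$, then
\[\sum_i\mu(E_i)\geq\sum_i\nu(E_i)-\sqrt{nDw_0\Delta}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $S$ as large as possible such that some pattern $\tau$ on $S$ is shared by at least a $(2/5)^{|S|}$ fraction of $P$. Then
\[3^{n-|S|}\geq|P'|\geq3^{n-|S|}2^{-\Delta}(6/5)^{|S|},\]
which gives (i) and $|S|\leq4\Delta$. By maximality, each pattern on $w$ further variables has $\mu$-probability at most $(2/5)^w$. This gives (ii).

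Start with $K=S$. While some variable outside $K$ lies in at least $D$ narrow clauses, add it to $K$. Each step lowers $\sum_C\min(|C\setminus K|,w_0)$ by at least $D$, so there are at most $w_0m/D$ steps. Afterwards each variable lies in at most $Dw_0$ of the sets $N(i)$.

Outside $S$, the relative entropy of $\mu$ with respect to $\nu$ is at most $\Delta$, by (i). By Shearer's inequality, the relative entropies of the marginals on the sets $N(i)$ sum to at most $Dw_0\Delta$. Pinsker's inequality and Cauchy--Schwarz now give (iii). \qed
\end{proof}

The second lemma bounds from below the probability that a variable is cut off from its neighbors. The bound does not depend on $w_0$. Let $\sigma$ be a uniform total assignment. Let $F$ be an independent random set that contains each variable independently with probability at least $1/2$. Call a remainder \emph{settled} if it has a $\sigma$-true literal whose variable is in $F$, or if all its variables are in $F$.

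\begin{lemma}\label{settle}
There are functions $L_i(\sigma)\geq0$, for $i\notin K$, with $\sum_i\mathbb E L_i\leq5m$ and the following property. Given $\sigma$, the remainders at $i$ of all narrow clauses are settled with probability at least $2^{-L_i(\sigma)}$.
\end{lemma}

\begin{proof}
Fix $\sigma$. A remainder with $j\geq1$ true literals is settled with probability at least $1-2^{-j}\geq2^{-2\cdot2^{-j}}$. A remainder of width $v$ with no true literal is settled with probability at least $2^{-v}$. These events are increasing in $F$. By Harris's inequality we may therefore take $L_i$ to be the sum of the exponents $2\cdot2^{-j}$ and $v$ over the remainders at $i$.

A remainder of width $v$ contributes at most $2(3/4)^v+v2^{-v}$ in expectation, and its clause has $v+1$ remainders. Finally, $(v+1)\left(2(3/4)^v+v2^{-v}\right)\leq5$ for every integer $v\geq0$. \qed
\end{proof}

To control wide clauses put $\eta(w_0)=\max_{w>w_0}w(17/20)^{w-1}$, which tends to $0$ as $w_0$ grows.

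\begin{theorem}\label{below}
For fixed $c<2$, a DNF with at most $cn$ terms has at most $3^{n-\Omega(n)}$ prime implicants.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of formulas with $\Delta=o(n)$. Put $\varepsilon=(2-c)/6$ and $\delta=\varepsilon2^{-10/\varepsilon}/3$, and fix $w_0$ with $\eta(w_0)\leq\delta/4$. Apply Lemma \ref{core} with $D=\sqrt{n/\Delta}$. Then both $|K|$ and the error in (iii) are $o(n)$. Write $n'=n-|K|$.

For a literal $\ell$ on a variable $i\notin K$, let $E_\ell$ be the event that $\rho$ makes $\ell$ false and every narrow clause containing $\ell$ has a true literal in its remainder at $i$. The two events belonging to one variable are disjoint.

We first bound $\nu(E_\ell)$ from below. Generate $\rho\sim\nu$ by keeping $\sigma$ on a random set $F$ of density $2/3$. Choose $\ell$ uniformly among the $2n'$ literals. A clause with $w$ variables outside $K$ has on average $w2^{1-w}\leq1$ remainders that are false under $\sigma$. So, for large $n$, the probability that some clause containing $\ell$ has a $\sigma$-false remainder at $i$ is at most $m/(2n')\leq1-2\varepsilon$. By Lemma \ref{settle} and Markov's inequality, $L_i>10/\varepsilon$ with probability at most $\varepsilon$.

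When neither happens, $E_\ell$ holds provided that the narrow remainders are settled and $\rho$ makes $\ell$ false. The last event has probability $1/3$ and is independent of the others. Hence $\sum_\ell\nu(E_\ell)\geq2n'\delta\geq\delta n$, and (iii) gives $\sum_\ell\mu(E_\ell)\geq\delta n-o(n)$.

Now let $\rho$ be a minimal nogood that makes $\ell$ false. Some clause containing $\ell$ must have no true literal under $\rho$. Otherwise, take a solution that disagrees with $\rho$ only at $i$, and flip $i$ back. The result would be a solution completing $\rho$.

So if $\rho\in P'$ satisfies $E_\ell$, then some wide clause has no true literal in its remainder at $i$. By (ii),\[\sum_\ell\mu(E_\ell)\leq m\,\eta(w_0)\leq\delta n/2,\]
a contradiction. \qed
\end{proof}

\begin{theorem}\label{above}
For every fixed $c$, a DNF with at most $cn$ terms has at most $3^{n-\Omega(\sqrt n)}$ prime implicants.
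\end{theorem}

\begin{proof}
Suppose $|P|\geq3^n2^{-\Delta}$ with $\Delta=\lceil\varepsilon\sqrt n\rceil$, where $\varepsilon>0$ is small and $n$ is large. Put $\delta=2^{-10c}/12$ and fix $w_0$ with $c\,\eta(w_0)\leq\delta/4$. Apply Lemma \ref{core} with $D=\delta^2n/(16w_0\Delta)$. The error in (iii) is then $\delta n/4$, and $|K|=O(\Delta)$, with a constant that depends only on $c$.

Choose a set $I$ by including each variable outside $K$ independently with probability $1/4$. Call $i\in I$ \emph{detached} if every remainder at $i$ either has a true literal on a variable outside $I$, or has all its variables fixed and outside $I$. Let $J$ be the set of detached variables. Given $I$, it depends only on the values of $\rho$ outside $I$.

Under $\nu$, a variable outside $K$ is fixed and outside $I$ with probability $1/2$. By Lemma \ref{settle} and convexity, the expected number of fixed $i\in I$ whose narrow remainders meet the requirement is at least
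\[\tfrac16(n-|K|)\,2^{-5m/(n-|K|)}\geq\delta n.\]
Passing from $\nu$ to $\mu$ loses at most $\delta n/4$. By (ii), a remainder of width $v$ has no true literal outside $I$ with probability at most $(\frac14+\frac34\cdot\frac45)^v=(17/20)^v$. So wide clauses lose at most a further $m\,\eta(w_0)\leq\delta n/4$. We can therefore fix $I$ so that at least a $\delta/4$ fraction of $P'$ has at least $\delta n/4$ fixed variables in $J$.

Partition the partial assignments extending $\tau$ into \emph{cells}, where the cell of $\rho$ consists of those that agree with $\rho$ outside $J$. The set $J$ is constant on each cell. Within a cell, a clause containing a variable $i\in J$ is either already satisfied by a value outside $J$, or reduces to a clause on $K\cup\{i\}$.

For $y\in\{0,1\}^K$, let $U_y$ be the set of literals on $J$ that the reduced clauses force when $K$ is set to $y$. Call $y$ \emph{viable} if $U_y$ contains no complementary pair, and $y$ extends to a completion of $\rho$ outside $J$ that satisfies all clauses avoiding $J$. Viability is constant on the cell. A member of the cell is a nogood if and only if its restriction to $J$ is an implicant of
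\[\psi=\bigwedge_{y\ \mathrm{viable}}\ \bigvee_{\ell\in U_y}\neg\ell.\]
In particular, minimal nogoods restrict to prime implicants of $\psi$.

Put $w=4(|K|+2\Delta)$. The formula $\psi$ has at most $2^{|K|}$ clauses. So the fraction of the cell in which some clause wider than $w$ has exactly one true literal is at most $2^{|K|}\cdot2(2/3)^{w/2}\leq2^{1-2\Delta}$. For every other prime implicant of $\psi$, the quantity $s_w$ equals the number of fixed variables in $J$. Apply Lemma \ref{coding} in each cell and use (i) to obtain
\[\frac\delta4\,2^{-\Delta}\leq2^{1-2\Delta}+3^{-\delta n/(4w)}.\]
Since $w=O(\varepsilon\sqrt n)$, this fails for small $\varepsilon$ and large $n$. \qed
\end{proof}

\section{Removing the Logarithm}

\subsection{Overview of Result}

The logarithm in Theorem \ref{simple} is the cost of prescribing the numbers of zeros and ones in every block. Prescribing only the two totals would cost a factor $O(n)$, but checking a total takes too much workspace.

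We will instead count one block exactly and estimate the rest of the total. Freeing a variable in that block still raises the result by exactly one, which is what primality requires. We must then prescribe the errors of the estimates.

To keep this cost small, we arrange the blocks in a binary tree. The remainder of the input is estimated one sibling subtree at a time, so that each estimate is shared by all the blocks under a node. Higher subtrees receive coarser estimates. The workspace needed along a path then sums to $O(b)$, where $b$ is the block size, and the errors have only $O(1)$ bits of entropy per block.

The estimates use the set lower bound technique of Goldwasser and Sipser \cite{gs}: a large set has many small subsets, so one of them has a hash value with many leading zeros.

\subsection{Storing a Sparse Set}

We need to store a sparse set in few bits, in a unique way, and so that narrow clauses can read it. The placement rule below is parking on a tree (compare \cite{gp}). The addressing is the product encoding of \cite{chen}.

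Let $N\geq2^{10}$ be a power of two, let $1\leq h\leq\frac12\log N$ be an integer, and put $w=N/2^{h+5}$.

\begin{definition}
A {\normalfont slot} is a dyadic subinterval of $\{1,\ldots,N\}$ of length $2^j$ with $j\geq h$. A {\normalfont table} makes each slot either empty or the holder of one of its elements, subject to the following rule. If a slot $v$ holds $i$, then every slot $u\subsetneq v$ containing $i$ holds an element smaller than $i$. A set is {\normalfont storable} if it is the set of elements held by some table.
\end{definition}

\begin{lemma}\label{table}
Each storable set has exactly one table. A uniformly random $w$-element set is storable with probability $1-O(N^{-1/3})$.
\end{lemma}

\begin{proof}
No element is held twice, since two slots containing it are nested. Suppose a table holds $S$. For a slot $u$, let $R$ consist of the elements of $S\cap u$ that are not held by slots strictly inside $u$. If $R$ is empty, then $u$ is empty. Otherwise $u$ holds $\min R$: if a larger slot held it, then $u$ would have to hold a smaller element of $R$. This proves uniqueness by induction. Conversely, filling the slots from the bottom up in this way gives a table for $S$ exactly when nothing is left over at the root.

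Let $X_j$ be the number of elements left over after a slot of length $2^j$ has been filled. These counts are monotone in $S$, so subsets of storable sets are storable. Choose $S$ by including each element independently with probability $p=2^{-h-4}$, and write $\mathbb E\,4^{X_j}=1+\delta_j$.

If $Y$ elements arrive at a slot, then $(Y-1)_+$ leave, and $4^{(Y-1)_+}\leq(4^Y+3)/4$. Therefore
\[\delta_h\leq\frac{e^{3/16}-1}4<0.06,\qquad
\delta_{j+1}\leq\frac{(1+\delta_j)^2-1}4\leq0.6\,\delta_j.\]
So $S$ fails to be storable with probability at most $\delta_{\log N}\leq0.6^{(\log N)/2}\leq N^{-1/3}$. Since $|S|\geq w$ with probability at least $1/2$, a random $w$-element set fails with at most twice this probability. \qed
\end{proof}

We encode a table as follows. Arrange each slot of length $2^j$ in a $2^{\lfloor j/2\rfloor}\times2^{\lceil j/2\rceil}$ grid. Give the slot one bit per row, one bit per column, and an occupancy bit. An empty slot has all bits $0$. An occupied slot has exactly three bits equal to $1$: the occupancy bit, and the row and column of its element. The length of the encoding is
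\[L=O\Big(\sum_{j\geq h}N2^{-j/2}\Big)=O(N2^{-h/2}).\]

A circuit of size $O(L)$ checks this format and counts the occupied slots. The statement ``$v$ holds $i$'' is a conjunction of two bits. So the rule in the definition can be written with clauses of width at most $4$ and no further variables. For $i\in u\subsetneq v$, these clauses say that if $v$ holds $i$, then $u$ is occupied and $u$ holds no $i'\geq i$.

\subsection{Estimating the Size of a Set}

\begin{lemma}\label{estimator}
One can assign a value $\operatorname{val}(S)\in\{0,\ldots,N\}$ to each storable $w$-element set $S$ so that the following hold.
\begin{enumerate}
\item[(i)] A $3$-CNF with $O(L)$ auxiliary variables computes the binary digits of $\operatorname{val}(S)$ from the encoded table of $S$.
\item[(ii)] Let $e(A)$ be the largest value of a storable $w$-element subset of $A$, or $0$ if there is none. If $A$ contains each element independently with probability $2/3$, then $e(A)-|A|$ has entropy $O(h)$.
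\end{enumerate}
\end{lemma}

\begin{proof}
For $w\leq a\leq N$ put $\Lambda(a)=\log\binom aw$. Successive values of $\Lambda$ differ by at least $w/N$. For $0\leq z\leq L$, let $T(z)$ be the least $a$ that minimizes $|\Lambda(a)-z|$. The function $T$ is nondecreasing.

Draw a hash function from the family of Lemma \ref{hash}. Let $z(S)$ be the number of leading zeros in the hash of the table of $S$, and put $\operatorname{val}(S)=T(z(S))$. A circuit of size $O(L)$ computes the $L+1$ indicators of the possible values of $z(S)$. Clauses of width $2$ let each indicator force the digits of the corresponding value of $T$. This proves (i).

Call $A$ \emph{good} if $|A|\geq N/2$ and at least half of its $w$-element subsets are storable. Given $|A|$, a random $w$-element subset of $A$ is uniformly distributed. So by Lemma \ref{table} and Markov's inequality, $A$ is good with probability $1-O(N^{-1/3})$.

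Fix a good $A$. Let $M$ be the number of its storable $w$-element subsets, and let $z^*$ be the largest $z(S)$ among them. Then $\Lambda(|A|)-1\leq\log M\leq\min(\Lambda(|A|),L)$. For integers $0\leq t\leq L$, the union bound and Chebyshev's inequality give
\[\Pr[z^*\geq t]\leq M2^{-t},\qquad\Pr[z^*<t]\leq2^t/M.\]
Hence $\mathbb E\,|z^*-\Lambda(|A|)|=O(1)$. Since $e(A)=T(z^*)$,
\[\big|e(A)-|A|\big|\leq\frac{2N}w\,\big|z^*-\Lambda(|A|)\big|,\]
and the right side has expectation $O(2^h)$.

For every $A$ the error is at most $N$. It follows that $\mathbb E\log(1+|e(A)-|A||)=O(h)$, where the expectation is over both $A$ and the hash function. Fix a hash function that achieves this bound. Integers $t$ have a prefix-free code of length $2\log(1+|t|)+O(1)$, so the entropy of the error is $O(h)$. \qed
\end{proof}

\subsection{The Construction}

\begin{lemma}\label{construction}
Let $b\leq n$ be a power of two. There is a function $f$ of $n$ variables such that:
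\begin{enumerate}
\item[(i)] $f$ has at least $3^{n-O(n/b+\log^2n)}$ prime implicants;
\item[(ii)] $f$ has a CNF of width at most $2b$;
\item[(iii)] there is a $4$-CNF $\varphi(x,u)$, with $O(b+n/b+\log^2n)$ auxiliary variables $u$, such that $f(x)=0$ if and only if $\varphi(x,\cdot)$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
For each level $\ell\geq0$ with $b2^\ell<n$, partition $\{1,\ldots,n\}$ into consecutive intervals of length $N=b2^\ell$, the last of which may be incomplete. The intervals at level $0$ are the \emph{blocks}. (If $b=n$ there is a single block.) The intervals form a binary tree. For a block $B$, let $\mathcal V(B)$ consist of the siblings of $B$ and of its ancestors. There is at most one at each level, and together they partition the complement of $B$.

At level $\ell$ put $h=4\ell+1$. If $N\geq2^{10}$ and $h\leq\frac12\log N$, give every complete interval $V$ at that level a copy $e_V$ of the same estimator from Lemma \ref{estimator}. Give every other interval the trivial estimator $e_V=0$. For $A\subseteq\{1,\ldots,n\}$ define the monotone function
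\[g_B(A)=|A\cap B|+\sum_{V\in\mathcal V(B)}e_V(A\cap V).\]
Thus $g_B(A)$ is $|A|$ plus a sum of errors $e_V(A\cap V)-|A\cap V|$.

Let $A$ be a random set of density $2/3$. The error of a complete interval at level $\ell$ has entropy $O(\ell+1)$. This holds by Lemma \ref{estimator}, or, if the estimator is trivial, because then $\log N=O(\ell+1)$. The $O(\log n)$ incomplete intervals and $|A|$ each contribute $O(\log n)$. Hence the vector $(g_B(A))_B$ has entropy
\[O\Big(\sum_{\ell\geq0}\frac n{b2^\ell}(\ell+1)+\log^2n\Big)=O(n/b+\log^2n).\]

For a partial assignment $\rho$ and a bit $\beta$, let $A_\beta(\rho)=\{i:\rho_i\in\{\beta,*\}\}$. If $\rho$ is uniform, each of these two sets is a random set of density $2/3$. By subadditivity of entropy, there are integers $t_{B,\beta}$ such that
\begin{equation}\label{tight}
g_B(A_\beta(\rho))=t_{B,\beta}\quad\text{for all $B$ and $\beta$}
\end{equation}
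holds with probability $2^{-O(n/b+\log^2n)}$. Define
\[f(x)=1\iff g_B(A_\beta(x))\leq t_{B,\beta}\ \text{ for all $B$ and $\beta$}.\]

\smallskip\noindent\emph{(i)} If $\rho$ satisfies (\ref{tight}), it is an implicant by monotonicity. Suppose we free a variable $i\in B$ that was fixed to $1-\beta$. The completion that sets every star to $\beta$ has $A_\beta(x)=A_\beta(\rho)\cup\{i\}$. No member of $\mathcal V(B)$ contains $i$, so $g_B$ rises by exactly one and $f(x)=0$. Thus $\rho$ is prime.

\smallskip\noindent\emph{(ii)} Suppose $x$ violates the constraint for $(B,\beta)$. The violation is certified by the values of $x$ on $B$ and on a maximizing set for each nontrivial estimator in $\mathcal V(B)$. The set at level $\ell$ has $b2^{-3\ell-6}$ elements, so the certificate fixes at most $2b$ variables. The negations of these certificates form the required CNF.

\smallskip\noindent\emph{(iii)} The auxiliary variables describe such a certificate.
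\begin{enumerate}
\item There are selectors $s_{B,\beta}$, and a circuit checks that exactly one is $1$. There are also variables $s'_{V,\beta}$. Clauses of width $2$ make $s_{B,\beta}$ force $s'_{V,\beta}$ for every $V\in\mathcal V(B)$, and force a binary register to hold $t_{B,\beta}$.
\item There are bits $y_1,\ldots,y_b$. If $s_{B,\beta}$ and $y_i$ are both $1$, then the $i$th variable of $B$ must exist and equal $\beta$. These clauses have width at most $3$.
\item Each level with nontrivial estimators has one flag and one table, shared by all its intervals. The flag is forced to $0$ if the selected block has no sibling with a nontrivial estimator at that level. If the flag is $0$, the table must be empty and the level contributes $0$. If the flag is $1$, the table must hold a set $S$ of the prescribed size, and the level contributes $\operatorname{val}(S)$.
\item If $s'_{V,\beta}=1$ and a slot of the table at the level of $V$ holds $i$, then the $i$th variable of $V$ must equal $\beta$. We impose this for every $V$ with a nontrivial estimator. These clauses have width $4$.
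\item A circuit checks that $\sum_iy_i$ plus the contributions of the levels exceeds the register.
\end{enumerate}
In any solution, the sum in step 5 is at most $g_B(A_\beta(x))$ for the selected pair $(B,\beta)$, so $f(x)=0$. Conversely, a certificate from (ii) gives a solution.

The selectors need $O(n/b+\log n)$ variables, and steps 2 and 5 need $O(b+\log^2n)$. Level $\ell$ needs $O(N2^{-h/2})=O(b2^{-\ell})$ variables, and these sum to $O(b)$. \qed
\end{proof}

The two tight bounds follow.

\begin{theorem}\label{cnf}
For $2\leq k\leq n/\log^2n$, the maximum number of prime implicants of a $k$-CNF on $n$ variables is $3^{n-\Theta(n/k)}$.
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{coding}. For the lower bound use parts (i) and (ii) of Lemma \ref{construction}, with $b$ the largest power of two that is at most $k/2$. \qed
\end{proof}

\begin{theorem}\label{main}
For every fixed $k\geq4$, the maximum number of prime implicants of a $k$-DNF on $n$ variables is $3^{n-\Theta(\sqrt n)}$.
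\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{widthupper}. For the lower bound, let $b$ be a power of two with $\sqrt n\leq b<2\sqrt n$. Apply Lemma \ref{construction} to $n-Cb$ variables, where the constant $C$ is large enough to leave room for the auxiliary variables.

Extend each prime implicant of $f$ by setting all remaining variables to $*$. By part (iii), the result is a minimal nogood of $\varphi$, and hence a prime implicant of the $4$-DNF $\neg\varphi$. By part (i), there are $3^{n-O(\sqrt n)}$ of them. \qed
\end{proof}

\end{document}
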